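\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\pp}{\mathbf{p}}

\title{An Undecidability Theorem for Finite Quotients\\ of Subspace Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

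\begin{abstract}
Lattices of subspaces and of submodules obey many laws beyond modularity, and since the 1970s we have known how to decide whether an identity is one of them. We study the opposite question: does a given finite lattice obey all of these laws? We show that no algorithm can tell, either for vector spaces over a field of positive characteristic or for abelian groups. More generally, for modules over a ring the question is decidable exactly when the ring is an algebra over the rationals. It follows that some finite lattice satisfies every identity of the finite projective geometries over $\mathbb F_p$ without being a quotient of a sublattice of any of them.
\end{abstract}

\section{Introduction}

Much of linear algebra can be expressed using only sums and intersections of subspaces. The laws of these two operations underlie diagram chasing, incidence geometry and the calculus of linear relations. For a ring $R$, they are collected in the variety $\Var(R)$ generated by the submodule lattices of $R$-modules. Its members are the homomorphic images of sublattices of submodule lattices.

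The laws themselves are well understood. Herrmann and Huhn~\cite{HH} and Hutchinson and Cz\'edli~\cite{HC} showed how to decide whether an identity holds in $\Var(R)$, for rings including $\mathbb Z$ and the prime fields. Implications between equations are undecidable, by the theorems of Hutchinson~\cite{Hut} and Lipshitz~\cite{Lip}. Related negative results concern consistency of finite presentations~\cite{HTZ} and the identities of finite modular lattices~\cite{Her24}.

These results take terms or presentations as input. They do not address the \emph{finite membership problem}:
\begin{quote}
given the join and meet tables of a finite lattice $K$, is $K$ in $\Var(R)$?
\end{quote}
A finite basis of identities would yield an algorithm, but the work of Haiman~\cite{Hai} and Freese~\cite{Fre}, recently extended by Freese and Lipparini~\cite{FL}, rules out such a basis. This does not decide the matter. Indeed $\Var(\mathbb Q)$ has no finite basis, and yet a theorem of J\'onsson and Nation~\cite{JN} leads to a simple test for its finite members. One obstacle in general is that membership allows an arbitrary homomorphic image, so that $K$ need not come with any representation by submodules; see Herrmann's questions in~\cite{Her25}. The same feature separates our problem from the representation problem for finite congruence lattices, recently announced to be undecidable~\cite{OAI}.

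To our knowledge, the finite membership problem has remained open for every ring that is not a $\mathbb Q$-algebra. We settle it for all rings. Our main result
\begin{itemize}
\item shows that the problem is undecidable for every class between $\Var(\mathbb F_p)$ and $\Var(\mathbb Z)$;
\item implies that it is decidable for $\Var(R)$ if and only if $R$ is a $\mathbb Q$-algebra;
\item shows that the finite quotients of sublattices of finite subspace lattices over $\mathbb F_p$ cannot be singled out among finite lattices by identities.
\end{itemize}
The analogous theorem for representable relation algebras is due to Hirsch and Hodkinson~\cite{HiHo}.

Several ingredients of the proof have antecedents. Our lattices are twisted gluings of subspace lattices, as are Haiman's~\cite{Hai}, with a three-dimensional torus in place of his cycle. We encode the word problem by pairs of paths, following Mihailova~\cite{Mih}. Lemma~\ref{lem:lohi} is a form of the lower and upper limit tables of~\cite{FJN}. The labelling of the torus uses the ideas of a discrete conjugate net and its Combescure transforms~\cite{BS}.

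\paragraph*{Synopsis}
Section~\ref{sec:lift} introduces liftings and two ways of building them. Section~\ref{sec:main} states the main theorem and derives its consequences. Section~\ref{sec:constr} gives the reduction from the word problem, and Section~\ref{sec:concl} lists some remaining questions. The longer proofs are in the appendix.

\paragraph*{Conventions}
We fix a prime $p$ and put $k=\mathbb F_p$. Vector spaces, spans and tensor products are over $k$ unless stated otherwise, and $T^*$ is the full dual of $T$. We write $\Sub(V)$ for a lattice of subspaces or submodules. Rings are unital.

\section{Liftings}\label{sec:lift}

A lifting is a multivalued linear map, for which we ask only that a value at a sum be a sum of values.

\begin{defn}
A \textbf{lifting} of $U$ in $J$ assigns to every $u\in U$ a nonempty affine subspace $\alpha(u)\subseteq J$ such that
\[
\alpha(0)=\{0\},\qquad \alpha(\lambda u)=\lambda\alpha(u)\ \ (\lambda\neq0),\qquad \alpha(u+u')\subseteq\alpha(u)+\alpha(u').
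\]
We write $\vec\alpha(u)$ for the linear subspace parallel to $\alpha(u)$.
\end{defn}

For $A\le U$, put $\vec\alpha(A)=\sum_{u\in A}\vec\alpha(u)$; it suffices to sum over a spanning set. Let $\widehat A\le J\oplus U$ be spanned by the pairs $(x,u)$ with $u\in A$ and $x\in\alpha(u)$. The axioms show that $A\mapsto\widehat A$ preserves sums, and that $\widehat A$ projects onto $A$ with kernel $\vec\alpha(A)$.

Liftings can be specified by equations as well as by generators. We borrow the next term from the literature on bilinear Bogolyubov theorems (see~\cite{BL}).

\begin{defn}
A relation $\Gamma\subseteq U\times T$ is \textbf{transverse} if all its rows $\Gamma(u)=\{m:(u,m)\in\Gamma\}$ and all its columns $\{u:(u,m)\in\Gamma\}$ are subspaces. A function $\sigma\colon\Gamma\to k$ is \textbf{bilinear} if it is linear on every row and every column.
\end{defn}

We shall define such relations by giving subspaces $\Gamma(u)$ for $u\ne0$ that depend only on $ku$, with the convention $\Gamma(0)=T$. Transversality then means that $\Gamma(u)\cap\Gamma(u')\subseteq\Gamma(u+u')$ for independent $u,u'$. The same applies to columns.

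\begin{prop}\label{prop:dual}
If $\Gamma\subseteq U\times T$ is transverse and $\sigma$ is bilinear, then
\[
\alpha(u)=\{x\in T^*: x(m)=\sigma(u,m)\text{ for all }m\in\Gamma(u)\}
\]
is a lifting of $U$ in $T^*$, and $\vec\alpha(u)=\Gamma(u)^\perp$.
\end{prop}
\begin{proof}
Let $x\in\alpha(u+u')$. The functionals $\sigma(u,-)$ on $\Gamma(u)$ and $x-\sigma(u',-)$ on $\Gamma(u')$ agree on the intersection. They have a common extension $x_1$, and then $x_1\in\alpha(u)$ and $x-x_1\in\alpha(u')$. The remaining conditions are immediate.
\end{proof}

The second construction completes a lifting that is given only locally.

\begin{prop}\label{prop:pad}
Let $\mathcal L$ be a nonempty family of subspaces of $C$. Let $\mu$ be a function on $\bigcup\mathcal L$ whose restriction to each $L\in\mathcal L$ is a lifting in $M$. There are spaces $T\supseteq M$ and $E$, a linear map $\iota\colon C\otimes E\to T$ and a lifting $\gamma$ of $C$ in $T$ such that
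\begin{enumerate}
\item $\gamma(c)=\mu(c)+\iota(c\otimes E)$ for $c\in\bigcup\mathcal L$;
\item $M\oplus(L\otimes E)\to T$ is injective for each $L\in\mathcal L$.
\end{enumerate}
\end{prop}
\begin{proof}
Call an independent pair $c,c'$ \emph{remote} if no member of $\mathcal L$ contains both. Start with $T_0=M$. For each remote pair and each $x$ in a basis of $T_n$, take two new symbols $a,a'$. Let $E_n$ have all these symbols as a basis, and let $T_{n+1}$ be $T_n\oplus(C\otimes E_n)$ modulo the relations $x=c\otimes a+c'\otimes a'$.

For $L\in\mathcal L$, the right-hand sides are linearly independent modulo $L\otimes E_n$. Hence $T_n\oplus(L\otimes E_n)$ embeds in $T_{n+1}$. Taking $T=\bigcup T_n$ and $E=\bigoplus E_n$ gives (2).

Define $\gamma$ by (1), and put $\gamma(c)=T$ outside $\bigcup\mathcal L$. The lifting axioms hold on each $L$. For a remote pair we have $\gamma(c)+\gamma(c')=T$, so they hold everywhere.
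\end{proof}

We use this first to make a lifting remember a covering of graphs. The \textbf{nodes} of a graph $Y$ are its vertices and edges. Let $k^Y$ have the vertices as a basis, and identify an edge, up to sign, with the difference of its ends.

\begin{prop}\label{prop:graph}
Let $\tilde Y\to Y$ be a covering of a finite simple graph of girth at least five. Let $N$ have the vertices of $\tilde Y$ as a basis, and let $N(s)$ be spanned by the lifts of the node $s$. There is a lifting $\beta$ of $k^Y$, by linear subspaces of some $\bar N\supseteq N$, such that $\beta(s)=N(s)\oplus P(s)$ for each node $s$, and $N+P(s)+P(s')$ is a direct sum whenever $s\neq s'$.
\end{prop}

The proof is in Appendix~\ref{app:graph}.

\section{Main theorem: finite membership is undecidable}\label{sec:main}

Our argument applies to a whole range of classes at once.

\begin{ass}\label{ass}
Let $\mathcal K$ be a class of finite lattices, closed under isomorphism, such that
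\begin{itemize}
\item $\mathcal K$ contains every finite member of $\Var(\mathbb F_p)$;
\item $\mathcal K$ is contained in $\Var(\mathbb Z)$.
\end{itemize}
\end{ass}

\begin{thm}\label{thm:main}
If $\mathcal K$ satisfies Assumption~\ref{ass}, no algorithm decides whether a finite lattice belongs to $\mathcal K$.
\end{thm}

The proof is given in Section~\ref{sec:constr}, with details in the appendix. The idea is as follows. We glue subspace lattices along a torus, with a twist that cannot occur in a lattice of subgroups. It can occur in a homomorphic image, because the collapsed intervals can absorb it. We then add conditions that make those intervals carry an action of a finitely presented group, in such a way that they absorb the twist exactly when a given word $w$ is nontrivial. The group acts only on the part that is collapsed, so the quotient lattice remains finite.

To see what has been collapsed we use the following lemma, proved in Appendix~\ref{app:lohi}.

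\begin{lem}\label{lem:lohi}
For a finite $K\in\Var(R)$ there are an $R$-module $V$ and maps $\lo,\hi\colon K\to\Sub(V)$ such that $\lo$ preserves binary joins, $\hi$ preserves binary meets, and $\lo(x)\subseteq\hi(y)$ if and only if $x\le y$.
\end{lem}

For the first corollary, recall that a modular lattice is \emph{$2$-distributive} if it satisfies
\[
a\wedge(x\vee y\vee z)=(a\wedge(x\vee y))\vee(a\wedge(x\vee z))\vee(a\wedge(y\vee z)).
\]
We use two published facts. A finite modular lattice that is not $2$-distributive has a nondegenerate projective plane as a sublattice~\cite{Huhn}. A finite $2$-distributive modular lattice embeds in a subspace lattice over any infinite field~\cite{JN}.

\begin{cor}[Modules over a ring]
For a nonzero ring $R$, finite membership in $\Var(R)$ is decidable if and only if $R$ is a $\mathbb Q$-algebra. In that case the finite members are the finite $2$-distributive modular lattices.
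\end{cor}
\begin{proof}
If $R$ is not a $\mathbb Q$-algebra, then $R/pR\ne0$ for some prime $p$. Tensoring with $R/pR$ embeds subspace lattices over $\mathbb F_p$ in submodule lattices over $R$. Thus $\Var(\mathbb F_p)\subseteq\Var(R)\subseteq\Var(\mathbb Z)$, and Theorem~\ref{thm:main} applies.

If $R$ is a $\mathbb Q$-algebra, then $\Var(R)=\Var(\mathbb Q)$ in the same way. By the two facts, it remains to exclude a finite projective plane $\Pi\in\Var(\mathbb Q)$. Apply Lemma~\ref{lem:lohi} to $\Pi$. If $x'$ is a complement of $x$, then $\lo(1)=\lo(x)+\lo(x')$ and $\hi(x)\cap\lo(x')\subseteq\hi(0)$. Hence
\[
\lo(x)+\hi(0)=\hi(x)\cap(\lo(1)+\hi(0)).
\]
The left side preserves joins and the right side preserves meets, so $\Pi$ embeds in a subspace lattice over $\mathbb Q$. Then $\Pi$ is Desarguesian, and its finite coordinate field embeds in the endomorphism ring of a nonzero rational vector space. This is impossible.
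\end{proof}

\begin{cor}[Finite geometries]
Some finite lattice satisfies every identity common to the lattices $\Sub(\mathbb F_p^n)$, but is not a homomorphic image of a sublattice of any of them.
\end{cor}
\begin{proof}
These lattices generate $\Var(\mathbb F_p)$, whose identities are decidable~\cite{HH,HC}. So the finite lattices outside $\Var(\mathbb F_p)$ are recursively enumerable. The homomorphic images of sublattices of the $\Sub(\mathbb F_p^n)$ are also recursively enumerable. If they exhausted the finite members of $\Var(\mathbb F_p)$, membership would be decidable.
\end{proof}

\section{The reduction}\label{sec:constr}

\subsection{From Liftings to Finite Lattices}

Consider the cubical three-dimensional torus with vertex set $(\mathbb Z/10)^3$. We denote its vertices by $v$, edges by $i$, squares by $j$ and cubes by $q$. Orient the cells, and let $\epsilon_{ij}\in\{0,\pm1\}$ be the incidence number of $i$ and $j$.

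Let $U_0$ have a basis $(b_v)$, and let $u_i\in U_0$ be the boundary of $i$. Let $C_0$ have a basis $(f_q)$, and let $c_j\in C_0$ be the coboundary of $j$. Each $u_i$ and each $c_j$ is a difference of two basis vectors, and the equations
\begin{equation}\label{eq:dd}
\textstyle\sum_i\epsil_{ij}u_i=0,\qquad \sum_j\epsilon_{ij}c_j=0
\end{equation}
hold already with integer coefficients. Let $H<U_0$ and $H'<C_0$ be the hyperplanes of vectors with coordinate sum zero. They are spanned by the $u_i$ and the $c_j$ respectively.

\begin{defn}
A \textbf{configuration} consists of finite-dimensional spaces $U\supseteq U_0$ and $C\supseteq C_0$, and a set $\mathcal P\subseteq U\times C$ that contains $(u_i,c_j)$ whenever $\epsilon_{ij}\neq0$.

A \textbf{realisation} in a lattice $K$ consists of a homomorphism $A\mapsto A\up$ from $\Sub(U)$ to $K$ and a dual homomorphism $D\mapsto D\dn$ from $\Sub(C)$ to $K$, with $0\up=0\dn=:\nn$, subject to the following conditions. We write $u\up$ for $(ku)\up$ and $c\dn$ for $(kc)\dn$.
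\begin{itemize}
\item[(R1)] For every $(u,c)\in\mathcal P$ there is $\mm\in K$ with $\mm\vee\nn=u\up$ and $\mm\wedge\nn=c\dn$.
\item[(R2)] There are $\mm_i,\mm^j\in K$ with $\mm_i\vee\nn=u_i\up$ and $\mm^j\wedge\nn=c_j\dn$, such that $\mm_i\le\mm^j$ holds for all incident pairs $(i,j)$ except exactly one.
\end{itemize}

A \textbf{model} consists of a lifting $\gamma$ of $C$ in some $T$ and a lifting $\alpha$ of $U$ in $T^*$ such that
\begin{itemize}
\item[(M1)] $\vec\alpha(u)$ annihilates $\vec\gamma(c)$ for every $(u,c)\in\mathcal P$;
\item[(M2)] $\sum_{i,j}\epsilon_{ij}\,x_i(x'_j)\ne0$ for some $x_i\in\alpha(u_i)$ and $x'_j\in\gamma(c_j)$.
\end{itemize}
\end{defn}

The space $T$ may be infinite-dimensional, but it plays no part in the following bound.

\begin{prop}\label{prop:finite}
A configuration with a model has a realisation in a lattice $K\in\Var(\mathbb F_p)$ with at most $|\Sub(U\oplus C)|$ elements.
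\end{prop}

See Appendix~\ref{app:finite} for the proof.

\subsection{From Words to Configurations}\label{sec:words}

Fix a finitely presented group $G$ with unsolvable word problem, as provided by the Novikov--Boone theorem~\cite{Rot}. Let $w$ be a word in its generators.

\paragraph*{The graph}
Attach an annulus along $w$ to a presentation complex and triangulate. This gives a finite simplicial $2$-complex with fundamental group $G$ and a simple cycle freely homotopic to $w$. Subdivide the edges until the $1$-skeleton $Z$ has girth at least five and this cycle has even length at least six. Choose two opposite vertices on the cycle, its \emph{source} and \emph{target}. With enough subdivision we can also choose on the boundary of each $2$-cell a vertex of degree two, its \emph{anchor}, so that the anchors, the source and the target are all distinct.

Take a copy $Z_g$ of $Z$ for every pair $g=(v,q)$ of a vertex and a cube of the torus. Join the source of each $Z_g$ to one new vertex $o$ by an edge, the \emph{stem} of $g$. Call the resulting graph $Y$. Let $Y_q$ be the subgraph formed by $o$ and the copies $Z_{(v,q)}$ with their stems. Going along the stem of $g$ and then around either half of the cycle gives two paths from $o$ to the target $y_g$:
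\[
\omega_g=(y_0,y_1,\dots,y_\ell),\qquad \omega_g'=(z_0,z_1,\dots,z_\ell).
\]
Their edges are $e_n=y_{n-1}y_n$ and $e'_n=z_{n-1}z_n$. We often suppress $g$ from the notation.

\paragraph*{The space $C$}
Put $\Lambda_q=k^{Y_q}\oplus k^{Y_q}$ and $C=\bigoplus_q\Lambda_q$, and identify $f_q$ with $(o,o)\in\Lambda_q$. A node $s\neq o$ lies in a unique $Y_q$. Write $s^1=(s,0)$ and $s^2=(0,s)$ for its two copies in $\Lambda_q$.

\paragraph*{The space $U$}
For an anchor $y$, let $B_y$ be the boundary of its $2$-cell. For any other vertex $y$ of $Y$, let $B_y$ be its star. In either case $B_y$ contains all edges at $y$. Introduce a formal edge $r$ whose ends are all the targets. Add it to $B_y$, without adding vertices, exactly when $y$ is a target.

A \emph{state} is a pair $\st{y,e}$ with $e$ an edge of $B_y$. For each $e$, we identify the states $\st{y,e}$ in which $y$ is an end of $e$, and call the result $\st e$. We abbreviate $\st r$ to $r$. For a vertex $z$ of $B_y$, the \emph{junction} $(y,z)$ is the set of states $\st{y,e}$ such that $z$ is an end of $e$. Let $X$ have the states as a basis.

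Let $S$ be $U_0$ extended by basis vectors $t^g_1,\dots,t^g_\ell$ for every $g$. For $g=(v,q)$, put
\[
t^g_{\ell+1}=b_v,\qquad d^g_n=t^g_n-t^g_{n+1}\quad(1\le n\le \ell).
\]
Let $U'$ be $(H\otimes X)\oplus S$ with $h\otimes r$ identified with $h\in S$ for all $h\in H$.

Fix a basis of $H$. The \emph{marked vectors} of $g$ are the $d^g_n$ and the vectors $h\otimes\st e$, where $h$ is in the basis and $e$ is the stem of $g$. The marked vectors are independent modulo $H$. Let $O$ have a basis vector $\bar d$ for each marked vector $d$, and put $U=U'\oplus O$.

\paragraph*{The pairs}
With $h$ ranging over the basis of $H$, the set $\mathcal P$ consists of:
\begin{itemize}
\item[(P1)] $(u_i,c_j)$ for incident $i,j$;
\item[(P2)] $(h\otimes\st e,\,e^1)$ and $(h\otimes\st{y,e},\,e^2)$ for all states with $e\ne r$;
\item[(P3)] $(h\otimes(a-a'),\,y^1)$ and $(h\otimes(a-a'),\,z^2)$, for distinct states $a,a'$ of a junction $(y,z)$ with $y,z\neq o$;
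\item[(P4)] $(t_n,e_n^1)$, $(t_n,(e'_n)^2)$, $(d_n,y_n^1)$ and $(d_n,z_n^2)$, for all $g$ and $1\le n\le\ell$;
\item[(P5)] $(\bar d,f_q)$ and all $(d-\bar d,c_j)$, for every marked vector $d$ of $g=(v,q)$.
\end{itemize}
This configuration $\mathcal C_w$ is computable from $w$. Its two properties are proved in Appendices~\ref{app:trivial}--\ref{app:model}.

\begin{prop}\label{prop:trivial}
If $w=1$ in $G$, then $\mathcal C_w$ has no realisation in a finite member of $\Var(\mathbb Z)$.
\end{prop}

\begin{prop}\label{prop:model}
If $w\ne1$ in $G$, then $\mathcal C_w$ has a model.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $w$, list the lattices with at most $|\Sub(U\oplus C)|$ elements in which $\mathcal C_w$ has a realisation. This is a finite computation. By Propositions~\ref{prop:finite}--\ref{prop:model}, the list contains a member of $\mathcal K$ if and only if $w\neq1$. An algorithm for $\mathcal K$ would therefore solve the word problem of $G$.
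\end{proof}

\begin{rmk}
None of the listed lattices embeds in the subgroup lattice of an abelian group, whatever $w$ is (see the end of Appendix~\ref{app:trivial}). The undecidability in this reduction thus comes entirely from homomorphic images.
\end{rmk}

\section{Concluding remarks}\label{sec:concl}

We have determined the rings $R$ for which the finite members of $\Var(R)$ can be recognised. For $\mathbb Z$ and $\mathbb F_p$, each identity can be tested against the variety, while a finite lattice cannot be tested against all the identities.

Two questions are not answered here. Our lattices have unbounded length, and we do not know whether membership is undecidable at some fixed length. Also, Proposition~\ref{prop:trivial} uses characters of abelian groups, so it does not cover the larger varieties generated by lattices of normal subgroups or of permuting equivalence relations.

\appendix
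\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:graph}}\label{app:graph}

We apply Proposition~\ref{prop:pad} to the planes spanned by two nodes, with $M=N$. Call a vector \emph{short} if its support lies in a path with at most two edges. Each lift of the path gives a lift of the vector, and we let $\mu(c)$ be the span of these lifts. By the girth assumption, this does not depend on the path.

If the supports of $s$ and $s'$ lie in one such path, their whole plane is short and $\mu$ is a lifting on it. Otherwise their supports are disjoint, and no $c=\lambda s+\lambda's'$ with $\lambda\lambda'\ne0$ is short. The support of $c$ then determines $\{s,s'\}$, since a second decomposition would give a two-edge path or a four-cycle on it. Put $\mu(c)=N(s)+N(s')$. Any two independent vectors of this plane now have values summing to $N(s)+N(s')$, so $\mu$ is a lifting here too. Proposition~\ref{prop:pad} gives $\beta$, with $P(s)=\iota(s\otimes E)$. \qed

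\subsection{Proof of Lemma~\ref{lem:lohi}}\label{app:lohi}

A product of submodule lattices embeds in the submodule lattice of the product module. So there is a surjection $\psi\colon L\to K$ with $L\le\Sub(V_0)$, and we may take $L$ countable. Let $V$ be an $\aleph_1$-saturated ultrapower of $V_0$ expanded by the members of $L$, and let $A^\bullet\le V$ be the ultrapower of $A\in L$. Put
\[
\lo(x)=\bigcap_{\psi(A)=x}A^\bullet,\qquad \hi(x)=\bigcup_{\psi(A)=x}A^\bullet .
\]
Both maps are monotone, and $\lo(x)\subseteq\hi(x)$. The unions are directed, so $\hi$ preserves meets. An element of $\lo(x\vee y)$ lies in $A^\bullet+B^\bullet$ whenever $\psi(A)=x$ and $\psi(B)=y$. By saturation, one decomposition works for all such $A,B$, so $\lo$ preserves joins. If $x\not\le y$, then $A\not\subseteq B$ for all such $A,B$, and saturation gives an element of $\lo(x)\setminus\hi(y)$. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}\label{app:finite}

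\paragraph*{A sublattice}
Let $Q=C^*\oplus T^*$ and $V=Q\oplus U$. For $D\le C$, let $D^\flat\le Q$ be the annihilator of $\widehat D\le T\oplus C$. Then $D^\flat\cap C^*=D^\perp$ and $(D+D')^\flat=D^\flat\cap D'^\flat$.

For $W\le V$, let $A_W$ be its image in $U$, and define $D_W$ by $W\cap C^*=D_W^\perp$. Let $L$ consist of those $W$ for which
\[
\widehat{A_W}\subseteq W+C^*,\qquad W\cap Q\subseteq D_W^\flat .
\]
Take $W,W'\in L$, with associated subspaces $A,A',D,D'$. For $u\in A\cap A'$, choose an element of $\widehat{A\cap A'}$ over $u$ and lift it to $W$ and to $W'$. The difference of these lifts lies in $C^*$. Any other lifts of $u$ change the difference by an element of $(D\cap D')^\flat$. We therefore obtain a linear map
\[
\delta_{W,W'}\colon A\cap A'\longrightarrow C^*/(D^\perp+D'^\perp).
\]
Its kernel is $A_{W\cap W'}$. Indeed, over a vector of the kernel, the two lifts can be made equal by adding elements of $D^\perp$ and $D'^\perp$. This also gives the first condition for $W\cap W'\in L$, and the second follows from $(D+D')^\flat=D^\flat\cap D'^\flat$.

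The space $(W+W')\cap Q$ is spanned by $W\cap Q$, $W'\cap Q$ and the differences above. The first two lie in $(D\cap D')^\flat$. Hence $(W+W')\cap C^*$ is the inverse image of $\operatorname{im}\delta_{W,W'}$, and $W+W'$ satisfies the second condition. It satisfies the first because $A\mapsto\widehat A$ preserves sums. So $L$ is a sublattice of $\Sub(V)$.

\paragraph*{The quotient}
By rank and nullity for $\delta_{W,W'}$, the monotone function $\rho(W)=\dim A_W+\dim(W\cap C^*)$ is a valuation on $L$. So the condition $\rho(W+W')=\rho(W\cap W')$ defines a congruence~\cite[Ch.~X]{Bir}. Let $K$ be the quotient.

Two members with the same pair $(A,D)$ are congruent exactly when $\delta_{W,W'}=0$, and among such members $\delta_{W,W''}=\delta_{W,W'}+\delta_{W',W''}$. So $|K|$ is at most the number of triples consisting of $A$, $D$ and a linear map $A\to C^*/D^\perp$. This is the number of subspaces of $U\oplus C^*$.

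\paragraph*{The realisation}
Let $A\up$ be the class of $C^*\oplus\widehat A$, and let $D\dn$ be the class of $D^\perp$. These maps are a homomorphism and a dual homomorphism.

Suppose that $\vec\alpha(A)$ annihilates $\vec\gamma(D)$. Choose a linear section $c\mapsto(x'_c,c)$ of $\widehat D\to D$ and any bilinear form $\kappa$ on $A\times D$. The space
\begin{equation}\label{eq:compl}
\{(\phi,x,u)\in V:\ (x,u)\in\widehat A,\ \ \phi(c)+x(x'_c)=\kappa(u,c)\text{ for all }c\in D\}
\end{equation}
belongs to $L$. Its class joins with $\nn$ to $A\up$ and meets it in $D\dn$. With (M1), this gives (R1).

Take $x_i,x'_j$ from (M2). Let $A_j$ be spanned by the $u_i$ incident with $j$, and $D_i$ by the $c_j$ incident with $i$. Choose $\phi_i\in C^*$ and $\kappa_j\in A_j^*$. Let $W^j$ be the space~\eqref{eq:compl} for $(A_j,kc_j)$, with section $x'_j$ and $\kappa(-,c_j)=\kappa_j$. Let $W_i$ be the space~\eqref{eq:compl} for $(ku_i,D_i)$, with the form chosen so that $(\phi_i,x_i,u_i)\in W_i$. For incident $i,j$, put
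\[
\delta_{ij}=\phi_i(c_j)+x_i(x'_j)-\kappa_j(u_i).
\]
If $\delta_{ij}=0$ then $W_i\subseteq W^j$. Otherwise $W_i+W^j\supseteq C^*$, so $\rho(W_i+W^j)>\rho(W^j)$.

An array on the incident pairs annihilates all arrays $(\phi_i(c_j)-\kappa_j(u_i))$ exactly when it satisfies~\eqref{eq:dd} in place of $\epsilon$. A four-cycle carries a unique relation up to scalars, and the incidence graph is connected, so such an array is a multiple of $\epsilon$. We can therefore make $(\delta_{ij})$ any array with $\sum\epsilon_{ij}\delta_{ij}=\sum\epsilon_{ij}x_i(x'_j)$. By (M2), we can make exactly one entry nonzero. This gives (R2). \qed

\subsection{Proof of Proposition~\ref{prop:trivial}}\label{app:trivial}

Suppose we have a realisation in a finite $K\in\Var(\mathbb Z)$, and take $V,\lo,\hi$ from Lemma~\ref{lem:lohi}. Let $\an(x)$ be the annihilator of $\hi(x)$ in $\operatorname{Hom}(V,\mathbb Q/\mathbb Z)$. As $\mathbb Q/\mathbb Z$ is an injective cogenerator, $\an(x\wedge y)=\an(x)+\an(y)$, and $\an(y)$ kills $\lo(x)$ exactly when $x\le y$. Put
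\[
J(A)=\lo(A\up)\cap\hi(\nn),\qquad J'(D)=\an(D\dn)\cap\lo(\nn)^\perp .
\]
We record three facts.
\begin{enumerate}
\item If $A\cap A'=0$, then $\lo(A\up)\cap\hi(A'{}\up)\subseteq\hi(\nn)$. Hence $J(A+A')=J(A)+J(A')$ and $\lo(A\up)\cap\lo(A'{}\up)=J(A)\cap J(A')$. The dual statements hold for $J'$ and $\an$.
\item If $(u,c)\in\mathcal P$, then $J'(c)$ kills $J(u)$. Indeed, (R1) gives
\[
J(u)=(\lo(\mm)\cap\hi(\nn))+\lo(\nn)\subseteq\hi(c\dn)+\lo(\nn).
\]
\item Say that a character \emph{vanishes at} $u$ if it kills $J(u)$. By (1), the vectors at which it vanishes form a subspace.
\end{enumerate}

\begin{lem}\label{lem:walk}
If $w=1$, then for all $v,q$, every $\eta\in J'(f_q)\cap J'(H')$ kills $J(b_v)\cap J(H)$.
\end{lem}
\begin{proof}
Work with $g=(v,q)$. By (P5), $\eta$ vanishes at every marked vector of $g$. Write $\eta=\eta^1+\eta^2$ according to $f_q=(o,0)+(0,o)$. Using (1) and induction on length, choose for each reduced path $\pi$ in $Y_q$ from $o$ to a vertex $y$ characters $\eta^a_\pi\in J'(y^a)$, for $a=1,2$. We do this so that the empty path gives $\eta^a$, and appending an edge $e$ changes $\eta^a_\pi$ by an element of $J'(e^a)$. Put $\theta(\pi,\pi')=\eta^1_\pi+\eta^2_{\pi'}$ and $\theta=\theta(\omega_g,\omega'_g)$.

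Let $\theta_n$ correspond to the initial segments of length $n$ of $\omega_g$ and $\omega'_g$, so that $\theta_0-\eta=0$. If $\theta_{n-1}-\eta$ vanishes at $t_n$, then so does $\theta_n-\eta$, by (P4). The latter also vanishes at $d_n$, hence at $t_{n+1}$. By induction, $\theta-\eta$ kills $J(b_v)$.

Next fix a basis vector $h$ of $H$. Consider paths $\pi,\pi'$ that cross the stem of $g$, stay in $Z_g$, and end at $y$ and $z\in B_y$ respectively. Call the pair \emph{good} if $\theta(\pi,\pi')$ vanishes at $h\otimes a$ for some state $a$ of the junction $(y,z)$. By (P3), it then does so for all states of that junction. By (P2), a pair stays good when
\begin{itemize}
\item $\pi'$ is extended along an edge of $B_y$; or
\item both paths end at $y$ and both are extended along the same edge.
\end{itemize}
For the stem $e$, the character $\eta$ vanishes at $h\otimes\st e$. So $(e,e)$ is good, and therefore so is $(\omega_g,\omega_g)$.

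Given a good pair $(\omega_g,\pi')$ ending at $(y_g,y_g)$, we can move both paths to an anchor, move the second around its $2$-cell, and bring both back. This multiplies $\pi'$ by any chosen conjugate of a cell boundary or its inverse. Since $w=1$, we reach $(\omega_g,\omega'_g)$. The junction $(y_g,y_g)$ contains $r$, so $\theta$ vanishes at $h\otimes r=h$.

Thus $\theta$ kills $J(H)$, and $\eta=\theta-(\theta-\eta)$ kills the intersection.
\end{proof}

Let $(i_0,j_0)$ be the exceptional pair in (R2). Choose $x_{i_0}\in\lo(\mm_{i_0})$ and $\chi_{j_0}\in\an(\mm^{j_0})$ with $\chi_{j_0}(x_{i_0})\ne0$. If $i_0$ runs from $v_0$ to $v_1$, write $x_{i_0}=x_{v_1}-x_{v_0}$ with $x_v\in\lo(b_v\up)$. For every other vertex, choose $x_v\in\lo(b_v\up)$ with $x_v-x_{v_0}\in\lo(H\up)$. Put $\zeta_{i_0}=0$.

For any other edge $i$, from $v$ to $v'$, we have $b_{v'}\up\le b_v\up\vee\mm_i$. So there is $x_i\in\lo(\mm_i)$ with $x_{v'}-x_i\in\lo(b_v\up)$. Then
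\[
\zeta_i:=x_i-(x_{v'}-x_v)\in\lo(b_v\up)\cap\lo(H\up)=J(b_v)\cap J(H).
\]
The dual argument gives $\chi_j\in\an(\mm^j)$ and characters $\chi_q$ such that, when $c_j=f_{q'}-f_q$,
\[
\eta_j:=\chi_j-(\chi_{q'}-\chi_q)\in J'(f_q)\cap J'(H').
\]
By (R2), \eqref{eq:dd} and Lemma~\ref{lem:walk},
\[
\pm\chi_{j_0}(x_{i_0})=\sum_{i,j}\epsilon_{ij}\chi_j(x_i)=\sum_{i,j}\epsilon_{ij}\eta_j(\zeta_i)=0,
\]
a contradiction. \qed

If $K$ embeds in $\Sub(V)$, we can take $\lo=\hi$. Then every $J(A)$ equals $\lo(\nn)$, and the same contradiction arises for every $w$.

\subsection{A model for the torus}\label{app:torus}

\begin{lem}\label{lem:torus}
There are a space $F$, a transverse relation $\Gamma_0\subseteq H\times F$ with a bilinear function $\sigma_0$, a lifting $\gamma_0$ of $H'$ in $F$, and elements $\chi_j\in\gamma_0(c_j)$, such that $\vec\gamma_0(c_j)\subseteq\Gamma_0(u_i)$ for incident $i,j$ and
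\[
\textstyle\sum_j\epsilon_{ij}\chi_j\in\Gamma_0(u_i),\qquad \sum_i\sigma_0\bigl(u_i,\sum_j\epsilon_{ij}\chi_j\bigr)=1 .
\]
\end{lem}
\begin{proof}
\emph{Labelling the cells.} Adjoin to $k$ an indeterminate for each element of three copies of $\mathbb Z/10$. Give a vertex $a$ of the $10$-cycle the window $\{a-1,a,a+1\}$, and an edge $\{a,a+1\}$ the window $\{a,a+1\}$. A cell of the torus then has three windows. Attach to it the monic polynomial in $x$ whose roots are the corresponding indeterminates. We get polynomials $P_v,P_i,P_j$ of degrees $9,8,7$. Let $\hat l_j$ be the span of $P_j$ and $xP_j$ over the extended field. It contains $P_i$ when $i$ lies on $j$.

Suppose that three distinct $P_i$ are dependent. After dividing by their common factor, they have pairwise disjoint sets of roots. If these had size at least two, evaluation at two roots of one polynomial would give an algebraic relation among the indeterminates. So the three share seven roots. A seven-element set distributed as $(3,3,1)$ among the three directions lies in the roots of at most two edges. One distributed as $(3,2,2)$ lies in the roots of three edges only if all its parts are windows. So the three edges lie on a square.

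Two distinct planes $\hat l_j$ meet nontrivially only if their polynomials have eight roots together, and then they meet in the span of the least common multiple. An eight-element set distributed as $(4,2,2)$ contains the roots of at most two squares. One distributed as $(3,3,2)$ contains those of three squares only if all its parts are windows. So if three planes $\hat l_j$ have a common nonzero vector, their squares share an edge.

Now adjoin the entries of a generic linear map from the polynomials of degree at most eight to three-space, and call the resulting field $\Omega$. Let $\pp_i\in\Omega^3$ and $l_j\le\Omega^3$ be the images of $P_i$ and $\hat l_j$. A generic map preserves independence of up to three vectors.

It also preserves the property that three distinct planes have zero intersection. To see this, it suffices to give one map that does so. Choose for each plane a general functional vanishing on it. On each plane the other two functionals are independent, because they range over nonzero subspaces that span its dual. Together the three functionals send the planes onto the coordinate planes. Consequently:
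\begin{itemize}
\item the edges whose $\pp_i$ lie in a given proper $\Omega$-subspace are either the four edges of a square, or at most two edges, not a pair on a common square;
\item the squares whose $l_j$ contain a given nonzero vector satisfy the same description in the dual cubical complex.
\end{itemize}
Two different sets of the same kind share at most one element. Their union contains no cycles beyond those generated by the cycles of the two sets. This is because every four-cycle of the grid is a square, two squares have connected or empty intersection, and no path of length at most two outside a square joins two of its vertices. So the $k$-spans of two such sets, in $H$ or in $H'$, intersect in the span of their common elements.

\emph{A cochain.} Consider cochains with values in $\Omega^3$, and put $n=10^3$. The first cohomology of the torus has rank three. So the coboundary $\partial^*$ on $1$-cochains has image of dimension $3(3n-(n-1)-3)=6n-6$ over $\Omega$. This image meets $\bigoplus_jl_j$ in dimension at least $3n-6$.

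Let $\Pi=\bigoplus_i\Omega\pp_i$, which has dimension $3n$. For $a\in\Omega$ not one of the roots, consider the $0$-cochain
\[
v\longmapsto \frac{P_v(x)/P_v(a)-1}{x-a}.
\]
If $i$ runs from $v$ to $v'$, with $P_v=(x-\tau)P_i$ and $P_{v'}=(x-\tau')P_i$, its coboundary at $i$ is
\[
\frac{\tau'-\tau}{P_i(a)(a-\tau)(a-\tau')}\,P_i(x).
\]
The image in $\Omega^3$ is thus a cocycle in $\Pi$. Along seven consecutive edges of a coordinate circle, each coefficient has a pole in $a$ that the earlier ones lack. These cocycles therefore span at least seven dimensions, and $\dim\partial^*\Pi\le3n-7$.

Hence there is a $1$-cochain $\xi$ with $\partial^*\xi\in\bigoplus l_j$ and $\partial^*\xi\notin\partial^*\Pi$. Put $F=\operatorname{Hom}_k(\Omega^3,k)$, and choose a $k$-linear functional $(\psi_j)$ on $2$-cochains that kills $\partial^*\Pi$ and has value $1$ at $\partial^*\xi$.

\emph{The relations.} For $0\neq\chi\in F$, let the column of $\Gamma_0$ at $\chi$ be spanned by the $u_i$ with $\chi(\Omega\pp_i)=0$, and put $\sigma_0(u_i,\chi)=\chi(\xi_i)$. This extends linearly because $(\partial^*\xi)_j\in l_j$. The intersection property above makes $\Gamma_0$ transverse and $\sigma_0$ bilinear.

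Similarly, relate $0\ne a\in\Omega^3$ to the span of the $c_j$ with $a\in l_j$, and give $(c_j,a)$ the value $\psi_j(a)$. This extends linearly because $\psi$ kills $\partial^*\Pi$. Proposition~\ref{prop:dual} yields a lifting $\gamma_0$ of $H'$ in $F$.

Every $\chi_j\in\gamma_0(c_j)$ agrees with $\psi_j$ on $l_j$. So $\vec\gamma_0(c_j)$ kills $l_j$, and $\sum_j\epsilon_{ij}\chi_j$ kills $\Omega\pp_i$. The last sum in the statement is $\sum_j\psi_j((\partial^*\xi)_j)=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}\label{app:model}

Let $\tilde Y$ be the $1$-skeleton of the universal cover of $Y$ with all its $2$-cells attached. Take $N,\bar N,\beta$ from Proposition~\ref{prop:graph}. Fix a lift $\tilde o$ of $o$, lift $\omega_g$ and $\omega'_g$ from it, and put
\[
\eta=(\tilde o,\tilde o),\qquad \theta^g_n=(\tilde y_n,\tilde z_n)\qquad\text{in }\bar N\oplus\bar N .
\]
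We use the hypothesis $w\ne1$ only through $\tilde y_\ell\ne\tilde z_\ell$.

For an edge $e=yy'$, put $\beta^+(e)=\beta(e)+N(y)=N(y)\oplus N(y')\oplus P(e)$. Put $N_*=\sum_gN(y_g)$. The targets and $o$ are pairwise nonadjacent, so Proposition~\ref{prop:graph} gives the following.
\begin{itemize}
\item[$(*)$] The spaces $\beta(s)$ meet pairwise in zero. Two distinct spaces among the $\beta(y)$, the $\beta^+(e)$ and $N_*$ meet in $N(y)$ if both involve the vertex $y$, and otherwise in zero. The second assertion also holds modulo $N(o)$.
\end{itemize}
We build a transverse relation on $U$ in three steps, and then construct $\gamma$ and $\alpha$.

\paragraph*{Step 1: the states}
Let $\varphi$ be the linear map from $X$ to the free space on the edges and $r$, given by $\st{y,e}\mapsto e$. Let $E_z$ be spanned by the edges with end $z$, including $r$ if $z$ is a target. Let $W_y$ be spanned by the states $\st{y,e}$, and let $W_{y,z}$ be spanned by the junction $(y,z)$. A superscript $0$ denotes the vectors with coordinate sum zero. The map $\varphi$ is injective on each $W_y$.

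Define relations $\Gamma_1$ on $X$ and $\Gamma_2$ on the codomain of $\varphi$ by giving their rows at nonzero vectors, where $e\ne r$:
\[
\Gamma_1(u)=\begin{cases}\beta(y)&u\in W_y^0,\\ \beta(e)&u\in k\st e,\\0&\text{otherwise,}\end{cases}
\qquad
\Gamma_2(u)=\begin{cases}\beta(z)&u\in E_z^0,\\ \beta(e)&u\in ke,\\0&\text{otherwise.}\end{cases}
\]
In each definition the listed subspaces meet pairwise in zero. So both relations are transverse by $(*)$, and so is $\Gamma_{12}(u)=\Gamma_1(u)\oplus\Gamma_2(\varphi u)$.

Each $B_y$ lifts to $\tilde Y$, which gives isomorphisms $\tau_{y,z}\colon N(y)\to N(z)$ for $z\in B_y$. Let $\Delta_{y,z}$ be the graph of $\tau_{y,z}$, and put
\[
\Gamma_X(u)=\Gamma_{12}(u)+\sum_{(y,z):\,u\in W_{y,z}}\Delta_{y,z}.
\]
If $u$ has coordinate sum zero, this is $\Gamma_{12}(u)$. We have $\Gamma_X(r)=\sum_g\Delta_{y_g,y_g}$. For $u\notin kr$, any one of the summands $\Delta_{y,z}$ generates the others modulo $\Gamma_{12}(u)$. The first projection of $\Gamma_X(u)$ is $\beta^+(e)$ for $u\in k\st e$ and $N_*$ for $u\in kr$. It lies in $\beta(y)$ for other nonzero $u\in W_y$, and it is zero elsewhere.

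We claim that $\Gamma_X$ is transverse. Let $u,u'$ be independent, and let $m=(m_1,m_2)$ lie in both rows. If $m_1=0$, or if both vectors have coordinate sum zero, then $m\in\Gamma_{12}(u)\cap\Gamma_{12}(u')$ and we are done. So assume that $m_1\neq0$ and that $u$ has nonzero coordinate sum. By $(*)$, there is $y$ with $u,u'\in W_y$ and $m_1\in\beta(y)$. It follows that $m_1\in N(y)$ and
\[
m_2\in\tau_{y,z}(m_1)+\Gamma_2(\varphi u)
\]
for each $z\in B_y$ with $\varphi u\in E_z$, and there is at least one such $z$. In particular $m_2\ne0$.

For each of $a=u,u'$, either $\varphi a\in ke$ and $m_2\in\beta^+(e)$ for some edge $e$, or $\varphi a\in E_z$ and $m_2\in\beta(z)$ for some $z\in B_y$. Since $\varphi u,\varphi u'$ are independent, $(*)$ gives a single $z$ with $\varphi u,\varphi u'\in E_z$ and $m_2\in N(z)$. Then $m_2=\tau_{y,z}(m_1)$. So $m\in\Delta_{y,z}$ and $u+u'\in W_{y,z}$, which proves the claim.

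\paragraph*{Step 2: the paths}
Let $L^g_n=\spn\{t^g_n,t^g_{n+1}\}$, and let $D$ be spanned by all the $d_n^g$. For $0\neq u\in S$, with $1\le n\le \ell$, define
\[
\Gamma_S(u)=\begin{cases}
(\beta(e_n)\oplus\beta(e'_n))+k(\theta_n-\eta)&u\in kt_n,\\
(\beta(y_n)\oplus\beta(z_n))+k\eta&u\in kd_n,\\
\spn\{\theta^{(v,q)}_\ell-\eta: q\text{ a cube}\}&u\in kb_v,\\
k(\theta_n-\eta)&\text{for other }u\in L_n,\\
k\eta&\text{for other }u\in D,\\
0&\text{otherwise.}\end{cases}
\]
Then $\theta_n-\eta$ lies in the row of every vector of $L_n$, and $\eta$ in the row of every vector of $D$.

To prove transversality, let $0\ne m$ lie in the rows of independent vectors $u,u'$. If both components of $m$ lie in $N(o)$, the list shows that $m\in k\eta$ and $u,u'\in D$. Otherwise, $(*)$ modulo $N(o)$ shows that $u,u'$ span some $L_n^g$, and that the components of $m$ lie in $N(o)+N(y_n)$ and $N(o)+N(z_n)$.

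We check that then $m\in k(\theta_n-\eta)$. This is clear if $u$ or $u'$ falls under the fourth case. If one of them is a multiple of $t_{n+1}$, or of $t_n$ with $n\ge2$, it follows because the relevant edge has an end other than $o$ and $y_n$ (respectively $z_n$); for $t_{\ell+1}=b_v$ it is immediate. The remaining pair is $t_1,d_1$. Here $m\in N(e_1)\oplus N(e_1)$ is determined by its part over $o$, which is a multiple of $\eta$.

So $\Gamma_S$ is transverse, and each column at a nonzero vector is $D$ or lies in some $L^g_n$.

\paragraph*{Step 3: gluing}
Take $F,\Gamma_0,\sigma_0,\gamma_0,\chi_j$ from Lemma~\ref{lem:torus}, and put $M=(\bar N\oplus\bar N)\otimes F$. Tensoring rows with $F$ preserves their intersections. Write $\col_X(m)$ and $\col_S(m)$ for the resulting columns at $m\in M$, and put
\[
\col'(m)=H\otimes\col_X(m)+\col_S(m)\ \le\ U'.
\]

(a) \emph{These columns define a transverse relation.} Let $m,m'\ne0$, and suppose $x+s=x'+s'$ are decompositions of a common vector of their columns. Then $s-s'\in H$. It suffices to show that $s=s'$, since Steps 1 and 2 then apply separately.

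Modulo $D$, the plane $L_n^{(v,q)}$ maps into $kb_v$. So if $s\neq s'$, then $s$ and $s'$ lie in planes belonging to different vertices $v,v'$, and must be nonzero multiples of $b_v$ and $b_{v'}$. Now a nonzero element of $\Gamma_S(b_v)\otimes F$ has first component supported over at least two nonadjacent vertices. Its column in $X$ is therefore contained in $kr$. Its two components are unequal, since $\tilde y_\ell\ne\tilde z_\ell$, so that column is zero. Thus $x=x'=0$, which contradicts $s\neq s'$.

(b) \emph{Adding the torus.} Let $M_1=(\Gamma_X(r)\oplus k\eta)\otimes F$, and let $\chi\colon M_1\to F$ take the coefficient of $\eta$. Put $B=H\otimes W_o+D$, so that $H\cap B=0$. We need two facts:
\begin{align}
\col'(m)&\subseteq B&&\text{if }m\in M_1\text{ and }\chi(m)\neq0,\label{eq:f1}\\
\col'(m)\cap(H+B)&\subseteq B&&\text{if }m\notin M_1.\label{eq:f2}
\end{align}
For \eqref{eq:f1}, the first component of $m$ lies in $(N(o)+N_*)\otimes F$ and is nonzero over $o$. So $\col_X(m)\subseteq W_o$. For $u\notin D$, an element of $\Gamma_S(u)$ with both components in $N(o)+N_*$ is a combination of the $\theta_\ell^g-\eta$, so it has equal components only if it is zero. Hence $\col_S(m)\subseteq D$.

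For \eqref{eq:f2}, write a vector of the intersection as $x+s$. Then $s\in\col_S(m)\cap(H+D)\subseteq D$. If $x\notin B$, then $\col_X(m)$ contains $r+a$ for some $a\in W_o$. But $\Gamma_X(r+a)=0$ for $a\neq0$, while $a=0$ would give $m\in M_1$.

For $m\in M_1$, let $\col(m)$ be the sum of $\col'(m)$ and the column of $\Gamma_0$ at $\chi(m)$. For other $m$, let $\col(m)=\col'(m)$. Nothing is added when $\chi(m)=0$, since then $H\subseteq\col'(m)$.

To check that $\col(m)\cap\col(m')\subseteq\col(m+m')$, we may thus assume $m\in M_1$ and $\chi(m)\ne0$.
\begin{itemize}
\item If $m'\notin M_1$, then \eqref{eq:f1} and \eqref{eq:f2} reduce the claim to (a).
\item If $m'\in M_1$ and $\chi(m')=0$, use (a), $H\subseteq\col'(m')$ and $\chi(m+m')=\chi(m)$.
\item Otherwise both columns split along $H\oplus B$, and we use (a) and the transversality of $\Gamma_0$.
\end{itemize}

If $m\in M_1$, $\chi(m)\ne0$ and $u=h+b\in\col(m)$ with $h\in H$ and $b\in B$, put $\sigma(u,m)=\sigma_0(h,\chi(m))$. Put $\sigma=0$ on all other related pairs. This is linear on columns. It is also linear on rows: it vanishes on the row of $u$ unless $u=h+b$ with $h\ne0$, and then that row lies in $M_1$ by \eqref{eq:f2}.

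(c) \emph{Adding $O$.} Let $M_0=(\beta(o)\oplus\beta(o))\otimes F$. Add the summand $O$ to $\col(m)$ when $m\in M_0$, and let $\sigma$ ignore the component in $O$. We obtain a transverse relation $\Gamma\subseteq U\times M$ with a bilinear function $\sigma$. Every marked vector $d$ has $\eta\otimes F\subseteq\Gamma(d)$, so
\begin{equation}\label{eq:marked}
M_0\subseteq\Gamma(\bar d),\qquad \eta\otimes F\subseteq\Gamma(d-\bar d).
\end{equation}

\paragraph*{Step 4: a transverse relation containing $\mathcal P$}
Let $X_q\le X$ be spanned by the states $\st{y,e}$ with $o\ne y\in Y_q$. For a node $s\ne o$ of $Y_q$, define subspaces of $U'$ as follows.
\begin{itemize}
\item For a vertex $s$, put $V^1_s=H\otimes W^0_s$ and $V^2_s=H\otimes(X_q\cap\varphi^{-1}E^0_s)$.
\item For an edge $s$, put $V^1_s=H\otimes\st s$ and $V^2_s=H\otimes(X_q\cap\varphi^{-1}(ks))$.
\end{itemize}
Enlarge $V^a_s$ by the vector $t_n$ or $d_n$ paired with $s^a$ in (P4), if there is one. Put $V_q=H\otimes(X_q\cap\ker\varphi)$.

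Any two of the added vectors are independent modulo $H\otimes X$, and none of the subspaces of $X$ just used contains $r$. Therefore:
\begin{itemize}
\item the $V^1_s$ meet pairwise in zero;
\item distinct $V^2_s$ belonging to the same $q$ meet in $V_q$;
\item spaces belonging to different $q$ meet in zero, and all these spaces meet $H$ in zero.
\end{itemize}
Let $O_q$ be spanned by the $\bar d$ with $d$ a marked vector of some $(v,q)$, and put $O_*=H+\spn\{d-\bar d\}$. The marked vectors are independent modulo $H$, so these spaces meet one another and all the preceding ones in zero.

For $u\ne0$, let $R(u)\le C$ be spanned by
\[
s^a\ \text{ if }u\in V^a_s,\qquad 0\oplus k^{Y_q}\ \text{ if }u\in V_q,\qquad f_q\ \text{ if }u\in O_q,\qquad H'\ \text{ if }u\in O_* .
\]
By the intersections above, each nonzero column of $R$ at a nonzero vector is $O_q$, $O_*$, or an intersection of spaces among the $V^1_s,V^2_s,V_q$. So $R$ is transverse, and it contains $\mathcal P$. Moreover, for $u\neq0$, the row $R(u)$ is $H'$, or some $kf_q$, or a subspace of some $\Lambda_q$ that does not contain $f_q$.

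\paragraph*{Step 5: the liftings}
On $C_q=H'\oplus\Lambda_q$, define a lifting in $M$ by
\[
\mu\bigl(c+(c',c'')\bigr)=\eta\otimes\gamma_0(c)+\bigl(\beta(c')\oplus\beta(c'')\bigr)\otimes F .
\]
Distinct $C_q$ meet in $C_0$. The definitions agree there, being $\eta\otimes\gamma_0$ on $H'$ and $M_0$ on $C_0\setminus H'$.

Next let $A\le\Lambda_q$ and $A'\le\Lambda_{q'}$, where $q\ne q'$, $f_q\notin A$ and $f_{q'}\notin A'$. On $A\oplus A'$, put $\mu(c+c')=\mu(c)+\mu(c')$. This is a lifting. It is consistent with the other definitions, because $C=\bigoplus\Lambda_q$ and $c+c'$ lies in no $C_{q''}$ when $c,c'\ne0$.

Let $\mathcal L$ consist of all the $C_q$ and all such $A\oplus A'$. By Step 4, the rows of $R$ at any two nonzero vectors lie in a common member of $\mathcal L$. Apply Proposition~\ref{prop:pad} to obtain $T,E,\iota,\gamma$. For $u\ne0$, put
\[
\Gamma^+(u)=\Gamma(u)\oplus\iota(R(u)\otimes E),
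\]
and extend $\sigma(u,-)$ by zero on the second summand. By part (2) of that proposition, any two of these rows intersect summand by summand. So $\Gamma^+\subseteq U\times T$ is transverse and the extended function is bilinear. Proposition~\ref{prop:dual} gives a lifting $\alpha$ of $U$ in $T^*$.

For $(u,c)\in\mathcal P$ we have $\vec\mu(c)\subseteq\Gamma(u)$. For (P1) this follows from Lemma~\ref{lem:torus}, for (P2) and (P3) from Step 1, for (P4) from Step 2, and for (P5) from~\eqref{eq:marked}. As $c\in R(u)$, we get $\vec\gamma(c)\subseteq\Gamma^+(u)$, which is (M1).

Finally, take $x'_j=\eta\otimes\chi_j\in\gamma(c_j)$ and any $x_i\in\alpha(u_i)$. By Lemma~\ref{lem:torus},
\[
\sum_{i,j}\epsilon_{ij}x_i(x'_j)=\sum_i\sigma_0\Bigl(u_i,\sum_j\epsilon_{ij}\chi_j\Bigr)=1,
\]
which is (M2). \qed

\end{document}
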